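\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{conj}{Symplectic monodromy conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remarks}{Remarks}
\newtheorem*{convention}{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\de}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\para}[1]{\par\smallskip\noindent(#1)}
\newcommand{\claim}[1]{\par\smallskip\noindent{\it Claim #1.}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\mult}{mult}

\title[The symplectic monodromy conjecture]
{The symplectic monodromy conjecture \\ for isolated singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

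\begin{document}

\begin{abstract}
Cho and Ryu conjectured that every simple pole other than $-1$ of the topological zeta function of an isolated hypersurface singularity is detected by a graded Lagrangian in a periodic piece of the Milnor fiber. They proved this for irreducible plane curves. We decide the conjecture in every dimension. It holds for all isolated plane curve singularities, and there it extends to double poles. It fails in $n$ variables for every $n\geq3$, whichever resolution is used. The counterexamples are explicit polynomials with a simple pole in $(-1,0)$ whose exponent does not occur in the period of any homology class that is periodic under the monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is a symplectic form of the monodromy conjecture. Let $f\in\C[x_1,\dots,x_n]$, $n\geq2$, vanish at the origin and have an isolated critical point there. Let $\pi$ be an embedded resolution of $f^{-1}(0)$ near the origin, and let $E_i$ be the components of the total transform. We write $N_i$ and $\nu_i-1$ for the orders of $\pi^*f$ and $\pi^*\de x$ along $E_i$, where $\de x=\de x_1\wedge\dots\wedge\de x_n$. The topological zeta function of Denef and Loeser \cite{DL} is
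$$
Z(s)=\sum_I\chi\big(E_I^\circ\cap\pi^{-1}(0)\big)\prod_{i\in I}\frac1{N_is+\nu_i}.
$$
Here $E_I^\circ$ is the set of points which lie on $E_i$ exactly for $i\in I$. The monodromy conjecture predicts that $e^{2\pi is_0}$ is an eigenvalue of the monodromy for every pole $s_0$ of $Z$. Its strong form predicts that $s_0$ is a root of the Bernstein--Sato polynomial. For plane curves this is a theorem of Loeser \cite{Lo1}. In general it is open.

Cho and Ryu \cite{CR} proposed a geometric mechanism behind these predictions. They use A'Campo's model \cite{AC} of the Milnor fiber $M$ and the monodromy $\rho$, in the symplectic version of Fern\'andez de Bobadilla and Pe{\l}ka \cite{FP}. In this model an exceptional divisor $E$ with numerical data $(N_E,\nu_E)$ gives a $\rho$-invariant piece $M_E\subset M$, on which $\rho^{N_E}$ is the identity. A cycle $L$ in $M$ is carried by isotopy to a cycle $L_t$ in the fiber of $f$ over a small $t>0$. The following is \cite[Conjecture 1.4]{CR}.

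\begin{conj}
Let $s_0\ne-1$ be a simple pole of $Z$.
\para{A} There are an exceptional divisor $E$ with $s_0=-\nu_E/N_E$ and a compact embedded $\Z$-graded Lagrangian $L\subset M_E$ with $HF^*(L,L)\ne0$ in $M$.
\para{B} One can choose $L$ in {\rm(A)} such that, with $\xi=e^{2\pi i/N_E}$, the class
$$
\Phi(L)=\sum_{k=0}^{N_E-1}\xi^{k\nu_E}\rho^k_*[L]\in H_{n-1}(M;\C)
$$
is an eigenvector of $\rho_*$ with eigenvalue $\xi^{-\nu_E}$.
\para{C} If $0<\nu_E/N_E<1$, one can choose $L$ in {\rm(B)} such that
$$
\int_{L_t}\frac{\de x}{\de f}=c\,t^{\nu_E/N_E-1}+o\big(t^{\nu_E/N_E-1}\big),\qquad c\ne0.
$$
\end{conj}

Part (B) gives the eigenvalue, and part (C) gives the root of the Bernstein--Sato polynomial. In \cite[Theorem 1.5]{CR} the conjecture is proved for irreducible plane curves, by an explicit construction based on the Puiseux pairs. Our first result covers all plane curves and poles of any order.

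\begin{theorem}\label{thm:curves}
Let $n=2$, let $f$ have any number of branches, and let $s_0\ne-1$ be a pole of $Z$. For every embedded resolution there are an exceptional divisor $E$ with $s_0=-\nu_E/N_E$ and an embedded circle $L\subset M_E$ which satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{theorem}

In higher dimensions the situation is different. We call a class $\gamma\in H_{n-1}(M;\C)$ {\bf periodic} if it is fixed by a positive power of $\rho_*$. Every cycle in a piece $M_E$ represents a periodic class.

\begin{theorem}\label{thm:counter}
Let $n\geq3$ and let $k_4,\dots,k_n$ be distinct primes bigger than $2n$. Set
\begin{equation}\label{eq:f}
f=x_1^5x_2x_3^2+x_1^6x_3^2+x_2^7+x_1^8+x_3^{15}+\sum_{j=4}^nx_j^{k_j},
\qquad
\beta=\frac5{14}+\sum_{j=4}^n\frac1{k_j}.
\end{equation}
Then $f$ has an isolated singularity at the origin, $0<\beta<1$, and $-\beta$ is a simple pole of $Z$. For every periodic class $\gamma$, the integral $\int_{\gamma_t}\de x/\de f$ is a convergent Puiseux series in $t$, and its coefficient of $t^{\beta-1}$ is zero.
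\end{theorem}

For $n=3$ the sums are empty and the pole is $-5/14$. The statement involves no resolution and no symplectic form. The obstruction therefore persists if one changes the resolution, allows immersed Lagrangians, or lets $L$ leave $M_E$.

\begin{cor}\label{cor:main}
The symplectic monodromy conjecture is true for $n=2$ and false for every $n\geq3$. More precisely, let $f$ and $\beta$ be as in \eqref{eq:f}, and let $E$ be a divisor with $\nu_E/N_E=\beta$ on any embedded resolution. Then no $(n-1)$-cycle in $M_E$ satisfies the formula in {\rm(C)}, and no $(n-1)$-cycle in $M$ satisfies the conclusions of both {\rm(B)} and {\rm(C)}.
\end{cor}

What fails is part (C). We do not decide whether (A) and (B) by themselves hold for $n\geq3$. The examples are consistent with the monodromy conjecture, whose eigenvalue form was proved for non-degenerate polynomials with simplicial Newton polyhedron by Larson, Payne and Stapledon \cite{LPS}.

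Both theorems are governed by the numbers $\nu_i+s_0N_i$ of the divisors which meet $E$. On the minimal resolution of a plane curve they are smaller than $1$. In our three-variable example one of them equals $2$. This violates the non-resonance condition under which Loeser \cite{Lo2} treated non-degenerate polynomials. We show that this resonance removes the period but not the pole.

Section~\ref{se:periods} collects the facts on periods that we need and reduces Theorem~\ref{thm:curves} to a question about one meromorphic 1-form. That question is answered in Section~\ref{se:curves}, with the help of a proposition on winding numbers which is proved in Appendix~\ref{ap:winding}. In Section~\ref{se:pole} we compute the residue of $Z$ for the polynomial \eqref{eq:f}. The vanishing of the period coefficient is proved in Section~\ref{se:periodic}.

Several ideas are taken from earlier work. Cho and Ryu already obtain a graded circle by combining two circles that meet once. Proposition~\ref{prop:exact} is the non-vanishing statement used by Loeser \cite{Lo1}, which goes back to Deligne and Mostow \cite{DM}; we include a short proof. The relations in Lemma~\ref{le:relations} are the standard ones for $A$-hypergeometric integrals, compare \cite{GKZ}.

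\section{Periods and gradings}\label{se:periods}

Let $M_t$ be the intersection of $f^{-1}(t)$ with a Milnor ball. A class $\gamma\in H_{n-1}(M;\C)$ determines a multivalued family $\gamma_t\in H_{n-1}(M_t;\C)$ for small $t\neq0$. The {\bf period} of a holomorphic $n$-form $\omega$ over $\gamma$ is the function $\int_{\gamma_t}\omega/\de f$. We use two classical properties, see \cite{Ma} or \cite[Chapter 10]{AGV}.
\para{Expansion} A period is the sum of a convergent series with terms $t^{\alpha-1}(\log t)^m$. The $\alpha$ are positive rational numbers with a common denominator, and $0\leq m<n$. If $\rho_*^k\gamma=\gamma$, the period is a single-valued function of $t^{1/k}$, so no logarithms occur.
\para{Derivative} For every holomorphic $(n-1)$-form $\eta$ on the ball,
$$
\frac{\de}{\de t}\int_{\gamma_t}\eta=\int_{\gamma_t}\frac{\de\eta}{\de f}.
$$

For the rest of this section let $n=2$. Fix an exceptional divisor $E$ with data $(N,\nu)$ and set $\xi=e^{2\pi i/N}$. Let $E^\circ$ be the complement in $E$ of the other components. We recall the description of $M_E$ from \cite{AC}, \cite{FP}. It is the $N$-fold cyclic covering of $E^\circ$ formed by the real normal directions in which $\pi^*f$ is positive. Near a point of $E^\circ$, choose coordinates $(z,y)$ with $\pi^*f=z^N$. For $t>0$ the fiber $M_t$ has the $N$ sheets $z=\xi^kt^{1/N}$. As $t\to0$, they converge smoothly to the sheets of $M_E$ in the real oriented blow-up along $E$. The monodromy acts on $M_E$ as the deck transformation $k\mapsto k+1$. If $L\subset M_E$ is an embedded circle, then up to isotopy $L_t$ is a family of embedded circles in $M_t$ which converges smoothly to $L$.

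In these coordinates $\pi^*\de x=g(z,y)z^{\nu-1}\de z\wedge\de y$ with a unit $g$. On the $k$-th sheet of $M_t$ we get
$$
\frac{\de x}{\de f}=\frac1N\,\xi^{k\nu}\,t^{\nu/N-1}g(\xi^kt^{1/N},y)\,\de y.
$$
Hence $t^{1-\nu/N}\de x/\de f$ converges, uniformly on compact sets, to a holomorphic 1-form $\theta_E$ on $M_E$. This form has no zeros and satisfies
\begin{equation}\label{eq:equiv}
\rho^*\theta_E=\xi^\nu\theta_E.
\end{equation}

\begin{definition}
Let $\theta$ be a holomorphic 1-form without zeros on a Riemann surface. The {\bf winding number} $w(c)$ of an oriented immersed circle $c$ with respect to $\theta$ is the degree of the loop $\theta(\dot c)$ in $\C^*$.
\end{definition}

A grading of a circle in $M_t$ is a real-valued lift of the phase of $\de x/\de f$. It exists exactly when the winding number with respect to $\de x/\de f$ is zero, see \cite[Lemma 2.5]{CR}. Gradings in $M$ are those transported from $M_t$.

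\begin{lemma}\label{le:criterion}
Let $L\subset M_E$ be an oriented embedded circle which has winding number zero with respect to $\theta_E$ and satisfies $\int_L\theta_E\ne0$. Then $L$ satisfies {\rm(A)}, {\rm(B)} and {\rm(C)}.
\end{lemma}
\begin{proof}
The convergence to $\theta_E$ gives
\begin{equation}\label{eq:leading}
\int_{L_t}\frac{\de x}{\de f}=t^{\nu/N-1}\Big(\int_L\theta_E+o(1)\Big),
\end{equation}
which is the formula in (C). It also shows that $L_t$ has winding number zero for small $t$, so $L$ can be graded. By \eqref{eq:leading}, $[L]\ne0$ in $H_1(M;\C)$. Thus $\pi_1(L)\to\pi_1(M)$ is injective. Since $\pi_2(M)=0$, we get $\pi_2(M,L)=0$, and Floer's theorem \cite{Fl1}, \cite{Fl2} gives $HF^*(L,L)\cong H^*(L)\ne0$. This proves (A).

Since $\rho^N(L)=L$, we have $\rho_*\Phi(L)=\xi^{-\nu}\Phi(L)$. Apply \eqref{eq:leading} to the circles $\rho^k(L)$ and use \eqref{eq:equiv}. The period of $\de x$ over the class $\sum_k\xi^{-k\nu}\rho_*^k[L]$ is then
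$$
t^{\nu/N-1}\Big(N\int_L\theta_E+o(1)\Big),
$$
so this class is not zero. It is the complex conjugate of $\Phi(L)$. Hence $\Phi(L)\ne0$, which proves (B).
\end{proof}

\section{Plane curve singularities}\label{se:curves}

Here we prove Theorem~\ref{thm:curves}. Let $n=2$ and let $\pi$ be the minimal embedded resolution. An exceptional divisor is a {\bf rupture divisor} if it meets the other components of the total transform in at least three points. We need two known facts. Both hold for any number of branches.
\para{Poles} Every pole $s_0\ne-1$ of $Z$ equals $-\nu_E/N_E$ for some rupture divisor $E$. This is part of a theorem of Veys \cite{Ve}.
\para{Numerical data} Let $E$ be an exceptional divisor with data $(N,\nu)$. Let $p_1,\dots,p_r$ be the points where it meets other components, and let $(N_i,\nu_i)$ be the data of the other component through $p_i$. Set $\alpha_i=\nu_i-N_i\nu/N$. Then by \cite[Section II]{Lo1},
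$$
\sum_{i=1}^r(1-\alpha_i)=2\qquad\text{and}\qquad\alpha_i<1\quad\text{for all }i.
$$

Now let $E$ be a rupture divisor. Since $r\geq3$, it follows that $-1<\alpha_i<1$. In particular, $\alpha_i$ is an integer only if it is zero. Near $p_i$ choose coordinates with
$$
\pi^*f=z^Ny^{N_i},\qquad\pi^*\de x=g(z,y)\,z^{\nu-1}y^{\nu_i-1}\de z\wedge\de y,
$$
where $g$ is a unit. The sheets of $M_E$ correspond to the branches of $y^{-N_i/N}$. Substituting $z=t^{1/N}y^{-N_i/N}$, we find
\begin{equation}\label{eq:local}
\theta_E=\frac1N\,g(0,y)\,y^{\alpha_i}\,\frac{\de y}y,
\qquad\text{where }y^{\alpha_i}:=y^{\nu_i}\big(y^{-N_i/N}\big)^\nu.
\end{equation}
So $\theta_E$ extends to a meromorphic form on the compact Riemann surface obtained by filling the punctures of $M_E$.

\begin{prop}[Non-exactness]\label{prop:exact}
Let $E$ be a rupture divisor with $\alpha_i\ne0$ for all $i$. Then all residues of $\theta_E$ vanish, and $\theta_E$ is not exact on any connected component of $M_E$.
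\end{prop}
\begin{proof}
No $\alpha_i$ is an integer. Termwise integration of \eqref{eq:local} therefore gives a primitive $\eta_i=y^{\alpha_i}g_i(y)$ of $\theta_E$, with $g_i$ holomorphic at $0$. It is defined on the preimage of a punctured disk around $p_i$. Hence the residues vanish.

Suppose that $\theta_E$ is exact on one component. Since $\rho$ permutes the components transitively, $\theta_E=\de\eta$ for a holomorphic function $\eta$ on $M_E$. After replacing $\eta$ by $\frac1N\sum_k\xi^{-k\nu}(\rho^k)^*\eta$, we have $\rho^*\eta=\xi^\nu\eta$. The holomorphic vector field $V=\eta/\theta_E$ is then $\rho$-invariant and descends to $E^\circ$.

When $y$ goes once around $0$, the sheet changes by $\rho^{-N_i}$. This multiplies both $\eta$ and $\eta_i$ by $\xi^{-\nu N_i}=e^{2\pi i\alpha_i}\ne1$. The function $\eta-\eta_i$ is locally constant, so it vanishes. Near $p_i$ we obtain
$$
V=\frac{Ng_i(y)}{g(0,y)}\,y\,\partial_y.
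$$
Thus $V$ is a holomorphic vector field on $E\cong\C P^1$ with at least three zeros. It follows that $V=0$, hence $\eta=0$ and $\theta_E=0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:curves}]
First let the resolution be minimal, and choose a rupture divisor $E$ with $s_0=-\nu_E/N_E$. We have to find a circle as in Lemma~\ref{le:criterion}.

Assume that some $\alpha_i$ is zero. Let $L$ be a connected component of the preimage of a small circle $|y|=\varepsilon$ around $p_i$. In \eqref{eq:local} the factor $y^{\alpha_i}$ is now a locally constant root of unity. So along $L$ the form $\theta_E$ is a non-zero constant times $g(0,y)\,\de y/y$. As $g$ is a unit, $L$ has winding number zero and $\int_L\theta_E\ne0$.

Assume that no $\alpha_i$ is zero. By Proposition~\ref{prop:exact}, the restriction of $\theta_E$ to a component of $M_E$ satisfies the hypotheses of Proposition~\ref{prop:winding} in the appendix. That proposition provides $L$.

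Any other embedded resolution is obtained from the minimal one by blowing up points. This removes finitely many points from $M_E$ and does not change $\theta_E$. A small perturbation of $L$ avoids these points and has the same winding number and the same integral.
\end{proof}

\section{A resonant pole}\label{se:pole}

\begin{convention}
In this section and the next, $n\geq3$ and $f,\beta$ are as in \eqref{eq:f}. Note that $0<\beta<5/14+1/2<1$, and that each $k_j$ is a prime bigger than $7$. We write $e_1,\dots,e_n$ for the standard basis of $\Z^n$ and set $\one=(1,\dots,1)$.
\end{convention}

We have $f=\sum_{A\in\Ac}x^A$, where $\Ac$ consists of the $n+2$ vectors
\begin{gather*}
A_1=5e_1+e_2+2e_3,\qquad A_2=6e_1+2e_3,\qquad A_3=7e_2,\\
A_j=k_je_j\quad(4\leq j\leq n),\qquad A'=8e_1,\qquad A''=15e_3.
\end{gather*}
The vectors $A_1,\dots,A_n$ form a basis of $\R^n$. We write $u=\sum_ja_j(u)A_j$ for $u\in\R^n$, and abbreviate $a_j=a_j(\one)$. Then
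\begin{equation}\label{eq:a}
(a_1,\dots,a_n)=\Big(2,-\frac32,-\frac17,\frac1{k_4},\dots,\frac1{k_n}\Big),
\qquad\sum_{j=1}^na_j=\beta.
\end{equation}
Set $\kappa(u)=\sum_{j\geq4}u_j/k_j$. The following table defines four linear forms and lists their values. All four take the value $1$ on $A_4,\dots,A_n$.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
 & A_1 & A_2 & A_3 & A' & A''\\ \hline
\ell_0=\frac1{14}(2u_1+2u_2+u_3)+\kappa & 1&1&1&\frac87&\frac{15}{14}\\
\ell_1=\frac1{56}(7u_1+8u_2+7u_3)+\kappa & \frac{57}{56}&1&1&1&\frac{15}8\\
\ell_2=\frac1{525}(76u_1+75u_2+35u_3)+\kappa & 1&\frac{526}{525}&1&\frac{608}{525}&1\\
\ell_3=\frac1{90}(13u_1+13u_2+6u_3)+\kappa & 1&1&\frac{91}{90}&\frac{52}{45}&1
\end{array}
\end{equation}
Let $\Gamma$ be the Newton polyhedron of $f$, that is, the convex hull of $\Ac+\R_{\geq0}^n$. Let $\sigma_i$ be the convex hull of the $n$ elements of $\Ac$ on which $\ell_i=1$.

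\begin{lemma}\label{le:newton}
The compact facets of $\Gamma$ are the simplices $\sigma_0,\dots,\sigma_3$, and the other facets lie in the coordinate hyperplanes. The polynomial $f$ is convenient and non-degenerate with respect to $\Gamma$, and it has an isolated singularity at the origin.
\end{lemma}
\begin{proof}
Convenient means that $f$ contains a pure power of each variable, which is the case. By \eqref{eq:table}, each $\sigma_i$ is a face of $\Gamma$. We have
$$
A_2=\tfrac34A'+\tfrac2{15}A'',\qquad A_1=\tfrac56A_2+\tfrac17A_3+\tfrac1{45}A''.
$$
So the cones over the $\sigma_i$ are the maximal cones obtained from $\R^n_{\geq0}$ by star subdivision, first at $A_2$ and then at $A_1$. They cover $\R^n_{\geq0}$, which proves the first statement.

The elements of $\Ac$ on a compact face $\tau$ are linearly independent. Hence the equation $\sum_{A\in\Ac\cap\tau}x^AA=0$ has no solution in $(\C^*)^n$, and $f$ is non-degenerate. The singularity is isolated by Kouchnirenko's theorem \cite{Ko}.
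\end{proof}

We recall the formula for $Z$ in the non-degenerate case. Let $C$ be a strongly convex rational polyhedral cone of dimension $r$. Triangulate it by rational cones and set
$$
J(C;m)=\sum\frac{\mult(v_1,\dots,v_r)}{\langle v_1,m\rangle\cdots\langle v_r,m\rangle}.
$$
The sum runs over the $r$-dimensional cones of the triangulation, and $v_1,\dots,v_r$ are their primitive generators. The numerator is the index of the lattice they generate in its saturation. As a rational function of $m$, $J(C;m)$ does not depend on the triangulation, because it equals $\int_Ce^{-\langle v,m\rangle}\de v$ where this integral converges.

For a compact face $\tau$ of $\Gamma$, let $C_\tau$ be its inner normal cone. Set $J_\tau(s)=J(C_\tau;\one+sA)$, where $A$ is any vertex of $\tau$. Let $\vol(\tau)$ be the lattice volume, normalized to be $1$ on a unimodular simplex. By \cite[Th\'eor\`eme 5.3]{DL},
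\begin{equation}\label{eq:DL}
Z(s)=\sum_{\dim\tau=0}J_\tau(s)+\frac s{s+1}\sum_{\dim\tau\geq1}(-1)^{\dim\tau}\vol(\tau)J_\tau(s),
\end{equation}
where both sums run over compact faces.

\begin{prop}[Pole]\label{prop:pole}
Let $N=14\,k_4\cdots k_n$. Then
$$
\lim_{s\to-\beta}N(s+\beta)Z(s)
=\frac\beta{1-\beta}\prod_{j=1}^n\Big(\frac1{a_j}-1\Big)
=-\frac{20}3\cdot\frac\beta{1-\beta}\prod_{j=4}^n(k_j-1).
$$
In particular, $-\beta$ is a simple pole of $Z$.
\end{prop}
\begin{proof}
The primitive inner normal of $\sigma_0$ is $v_0=N\ell_0$. We have $|\det(A_1,\dots,A_n)|=N$ and $\langle v_0,A_j\rangle=N$ for all $j$. So for each $m$, the vectors $A_j-A_m$ with $j\ne m$ form a basis of the lattice $v_0^\perp\cap\Z^n$. In particular, $\vol(\tau)=1$ for every face $\tau$ of $\sigma_0$.

Triangulate the cones $C_\tau$ without introducing new rays. The factor in the denominators of $J_\tau$ which belongs to a ray $e_j$ is $1$. The factor which belongs to the normal of $\sigma_i$ is a positive multiple of $s+\ell_i(\one)$, and for $i=0$ it is $N(s+\beta)$. The numbers
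$$
\ell_i(\one)-\kappa(\one)=\frac5{14},\ \frac{11}{28},\ \frac{62}{175},\ \frac{16}{45}\qquad(i=0,1,2,3)
$$
are distinct. Hence the limit exists, and only cones which contain $v_0$ contribute to it. These belong to the faces of $\sigma_0$. For a proper subset $I\subset\{1,\dots,n\}$, let $\tau_I$ be the face with vertices $A_j$, $j\notin I$. It has dimension $n-1-|I|$.

\claim{1} $\lim_{s\to-\beta}N(s+\beta)J_{\tau_I}(s)=\prod_{j\in I}a_j^{-1}$.
\par\smallskip\noindent
Fix $m\notin I$ and let $\bar C$ be the image of $C_{\tau_I}$ in $\R^n/\R v_0$. The cones of the triangulation which contain $v_0$ project to a triangulation of $\bar C$. Since $v_0$ is primitive, their multiplicities do not change. By \eqref{eq:a},
$$
\one-\beta A_m=\sum_{j\ne m}a_j(A_j-A_m),
$$
and this vector is orthogonal to $v_0$. The limit is therefore $J(\bar C;\one-\beta A_m)$. The functions $y_j=\langle\,\cdot\,,A_j-A_m\rangle$, $j\ne m$, are integral coordinates on $\Z^n/\Z v_0$. The cone $\bar C$ is given by $y_j\geq0$ for $j\in I$ and $y_j=0$ for the other $j$. Indeed, these conditions hold on $C_{\tau_I}$, and a vector which satisfies them lies in $C_{\tau_I}$ after adding a large multiple of $v_0$. So $\bar C$ is a unimodular cone, and $\one-\beta A_m$ takes the values $a_j$, $j\in I$, on its generators. Claim~1 follows.

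\smallskip
Let $q_k$ be the $k$-th elementary symmetric function of $a_1^{-1},\dots,a_n^{-1}$. By \eqref{eq:DL} and Claim~1, the limit in the proposition equals
$$
q_{n-1}+\frac\beta{1-\beta}\sum_{k=0}^{n-2}(-1)^{n-k}q_k.
$$
From $\sum_ja_j=\beta$ we get $q_{n-1}=\beta q_n$, hence $q_{n-1}=\frac\beta{1-\beta}(q_n-q_{n-1})$. The limit is thus
$$
\frac\beta{1-\beta}\sum_{k=0}^n(-1)^{n-k}q_k=\frac\beta{1-\beta}\prod_{j=1}^n\Big(\frac1{a_j}-1\Big).
$$
The first three factors of the product are $-\frac12$, $-\frac53$ and $-8$.
\end{proof}

\section{Periods of periodic classes}\label{se:periodic}

We now complete the proof of Theorem~\ref{thm:counter}. The method is to study the periods of all monomial forms at once. Fix a periodic class $\gamma\in H_{n-1}(M;\C)$. For $u\in\Z^n_{>0}$, define numbers $c(u,\alpha)$ by
$$
P_u(t):=\int_{\gamma_t}\frac{x^{u-\one}\de x}{\de f}=\sum_{\alpha>0}c(u,\alpha)\frac{t^{\alpha-1}}{\Gamma(\alpha)},
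$$
where $\Gamma(\alpha)$ is Euler's gamma function. There are no logarithms because $\gamma$ is periodic. This is the only use of periodicity. Our goal is to show that $c(\one,\beta)=0$.

\begin{lemma}\label{le:relations}
For $u\in\Z^n_{>0}$ and $\alpha>0$, the following holds in $\C^{n+1}$:
\begin{equation}\label{eq:relation}
\sum_{A\in\Ac}c(u+A,\alpha+1)\cdot(A,1)=c(u,\alpha)\cdot(u,\alpha).
\end{equation}
\end{lemma}
\begin{proof}
Let $\eta$ be the contraction of $x^{u-\one}\de x$ with $x_i\partial_{x_i}$. Then
$$
\de\eta=u_i\,x^{u-\one}\de x,\qquad
\de f\wedge\eta=\sum_{A\in\Ac}\langle e_i,A\rangle\,x^{u+A-\one}\de x.
$$
The derivative formula of Section~\ref{se:periods} gives $\frac{\de}{\de t}\sum_A\langle e_i,A\rangle P_{u+A}=u_iP_u$. The coefficient of $t^{\alpha-1}/\Gamma(\alpha)$ in this identity is the $i$-th coordinate of \eqref{eq:relation}. Since $f=t$ on $M_t$, we also have $\sum_AP_{u+A}=tP_u$. The coefficient of $t^\alpha/\Gamma(\alpha+1)$ in this identity is the last coordinate.
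\end{proof}

We need one more known result. For a convenient non-degenerate singularity, Varchenko and Khovanskii \cite{VK} and Saito \cite{Sa} identified the filtration of forms by the order of their periods with the Newton filtration. We use only one inequality: if $t^{\alpha-1}$ occurs in a period of $x^{u-\one}\de x$, then $\alpha$ is at least the Newton degree $\max\{\lambda:u\in\lambda\Gamma\}$ of $u$. By Lemma~\ref{le:newton} this reads
\begin{equation}\label{eq:bound}
c(u,\alpha)\ne0\quad\Longrightarrow\quad\alpha\geq\min_{0\leq i\leq3}\ell_i(u).
\end{equation}
We first show that for $\alpha\in\beta+\Z$, the facets $\sigma_2$ and $\sigma_3$ can be dropped from this minimum. Set
$$
\Lambda=\Z^n_{>0}\times(\beta+\Z_{\geq0}),\qquad h_i(u,\alpha)=\alpha-\ell_i(u),\qquad\tilde A=(A,1).
$$
The $h_i$ are linear forms on $\R^{n+1}$. By \eqref{eq:table}, $h_i(\tilde A)\leq0$ for all $i$ and all $A\in\Ac$.

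\begin{prop}[Support]\label{prop:support}
If $p\in\Lambda$ satisfies $h_0(p)<0$ and $h_1(p)<0$, then $c(p)=0$.
\end{prop}
\begin{proof}
The denominator of an element of $\beta+\Z$, in lowest terms, is divisible by $14$. The values of $\ell_2$ on $\Z^n$ have odd denominators, and those of $\ell_3$ have denominators prime to $7$. Hence $h_2$ and $h_3$ have no zeros on $\Lambda$.

Let $\Lambda'$ be the set of $p\in\Lambda$ with $h_0(p)<0$, $h_1(p)<0$ and $c(p)\ne0$. Suppose that it is not empty. The function
$$
H=\max(h_2,0)+\max(h_3,0)
$$
takes non-negative rational values with a common denominator on $\Lambda$. So it attains its minimum over $\Lambda'$ at some point $p$. By \eqref{eq:bound}, there is $i\in\{2,3\}$ with $h_i(p)\geq0$, and therefore $h_i(p)>0$. Applying $h_i$ to \eqref{eq:relation} gives
$$
\sum_{A\in\Ac}c(p+\tilde A)\,h_i(\tilde A)=c(p)\,h_i(p)\ne0.
$$
Thus some $A$ satisfies $c(p+\tilde A)\ne0$ and $h_i(\tilde A)<0$. None of $h_0,\dots,h_3$ increases when $\tilde A$ is added. It follows that $p+\tilde A\in\Lambda'$ and $H(p+\tilde A)<H(p)$. This contradicts the choice of $p$.
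\end{proof}

Let $U$ be the set of $u\in\Z^n_{>0}$ with $\ell_0(u)\in\beta+\Z$ and $a_1(u)\geq0$. It is stable under addition of $A_1,\dots,A_n$. For $u\in U$ we write $c(u)=c(u,\ell_0(u))$.

\begin{prop}[Recursion]\label{prop:recursion}
For $u\in U$ and $1\leq j\leq n$,
$$
c(u+A_j)=a_j(u)\,c(u).
$$
\end{prop}
\begin{proof}
Set $p=(u,\ell_0(u))=\sum_ja_j(u)\tilde A_j$. Since $\ell_0(u)>0$ and $0<\beta<1$, we have $p\in\Lambda$. By \eqref{eq:table},
$$
h_0(p)=0,\qquad h_1(p)=-\frac{a_1(u)}{56}\leq0.
$$
Both $h_0$ and $h_1$ are negative on $\tilde A''$. Proposition~\ref{prop:support} therefore gives $c(p+\tilde A'')=0$, and \eqref{eq:relation} becomes
$$
c(p+\tilde A')\,\tilde A'+\sum_{j=1}^nc(u+A_j)\,\tilde A_j=c(u)\sum_{j=1}^na_j(u)\,\tilde A_j.
$$
The vectors $\tilde A_1,\dots,\tilde A_n$ form a basis of $\ker h_0$, and $h_0(\tilde A')\ne0$. So the $n+1$ vectors in this equation are linearly independent, and we may compare coefficients.
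\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
By Lemma~\ref{le:newton} and Proposition~\ref{prop:pole}, it remains to show that $c(\one)=c(\one,\beta)$ is zero. Consider
$$
u'=(3,6,1,1,\dots,1)=\frac12A_2+\frac67A_3+\sum_{j=4}^n\frac1{k_j}A_j.
$$
We have $a_1(u')=0$ and $\ell_0(u')=\beta+1$. So $u'$ and $\one$ both lie in $U$. Moreover,
$$
u'+2A_1=(13,8,5,1,\dots,1)=\one+2A_2+A_3.
$$
We evaluate $c$ at this point in two ways, using Proposition~\ref{prop:recursion}. Starting from $u'$, we get
$$
c(u'+2A_1)=1\cdot c(u'+A_1)=1\cdot0\cdot c(u')=0.
$$
Starting from $\one$ and using \eqref{eq:a}, we get
$$
c(\one+2A_2+A_3)=\Big(-\frac17\Big)\Big(-\frac12\Big)\Big(-\frac32\Big)c(\one)=-\frac3{28}\,c(\one).
$$
Hence $c(\one)=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The case $n=2$ is contained in Theorem~\ref{thm:curves}. Let $n\geq3$ and let $L$ be an $(n-1)$-cycle in $M$. If $L$ lies in $M_E$, then $[L]$ is periodic. The same is true if $L$ satisfies the conclusion of (B), because
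$$
\xi^{\nu_E}\rho_*\Phi(L)-\Phi(L)=\rho_*^{N_E}[L]-[L].
$$
In both cases Theorem~\ref{thm:counter} shows that $\int_{L_t}\de x/\de f$ is a convergent Puiseux series without a term $t^{\beta-1}$. Such a series is not of the form $c\,t^{\beta-1}+o(t^{\beta-1})$ with $c\ne0$. Since $-\beta$ is a simple pole and $0<\beta<1$, the conjecture fails for $f$.
\end{proof}

\begin{remarks}
(i) The vanishing of $c(\one)$ comes from the fact that $a_1$ is a positive integer. The product in Proposition~\ref{prop:pole}, on the other hand, vanishes only if some $a_j$ equals $1$. That case includes the familiar cancellation for $B_1$-facets, see \cite{LV}. Thus $a_1=2$ is the smallest value which separates the two phenomena.

(ii) For a class which is not periodic, the coefficients of the logarithmic terms enter the last coordinate of \eqref{eq:relation}. The proof of Proposition~\ref{prop:recursion} uses that coordinate, so Theorem~\ref{thm:counter} makes no assertion about such classes.
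\end{remarks}

\appendix

\section{Circles of winding number zero}\label{ap:winding}

The following result was used in the proof of Theorem~\ref{thm:curves}. The two claims in its proof rest on standard properties of winding numbers, see \cite{HJ}. We give direct arguments.

\begin{prop}\label{prop:winding}
Let $\bar S$ be a compact connected Riemann surface and $\theta$ a meromorphic 1-form on $\bar S$ whose residues all vanish. Let $S\subset\bar S$ be the complement of a finite set which contains the zeros and poles of $\theta$. If $\theta$ is not exact on $S$, then there is an oriented embedded circle $L\subset S$ with $w(L)=0$ and $\int_L\theta\ne0$.
\end{prop}
\begin{proof}
If $\theta$ has neither zeros nor poles, then $\bar S$ is the quotient of $\C$ by a lattice, with $\theta=\de z$. A simple closed geodesic which lies in $S$ has the required properties. From now on we assume that $\theta$ has order $m\ne0$ at some point $p\in\bar S$.

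Since the residues vanish, integration of $\theta$ defines a homomorphism $H_1(\bar S;\Z)\to\C$. It is not zero because $\theta$ is not exact. From a standard system of generators we can therefore choose oriented embedded circles $a,b\subset S$ which meet transversally in exactly one point and satisfy $\int_b\theta\ne0$. Set
$$
\delta(a,b)=w(a)\int_b\theta-w(b)\int_a\theta.
$$

\claim{1} We may assume that $\delta(a,b)\ne0$.
\par\smallskip\noindent
The complement of $a\cup b$ in $\bar S$ is connected. Join a point of $a\setminus b$ to $p$ by an embedded arc whose interior lies in $S\setminus(a\cup b)$. Let $a'$ be obtained by pushing $a$ along this arc and across $p$. Then $a'$ is embedded, meets $b$ once, and is isotopic to $a$ in $\bar S$. In particular $\int_{a'}\theta=\int_a\theta$.

The isotopy takes place in a disk which contains no point of $\bar S\setminus S$ other than $p$. On this disk write $\theta=g\theta_0$, where $\theta_0$ is holomorphic without zeros and $g$ has order $m$ at $p$. The isotopy does not change the variation of the argument of $\theta_0(\dot a)$ across the disk. It changes the variation of the argument of $g$ by $\pm2\pi m$. Hence $w(a')=w(a)\pm m$ and
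$$
\delta(a',b)-\delta(a,b)=\pm m\int_b\theta\ne0.
$$
So one of the pairs $(a,b)$ and $(a',b)$ proves Claim~1.

\claim{2} For coprime integers $k,l$, there is an embedded circle in $S$ with class $k[a]+l[b]$ and winding number $k\,w(a)+l\,w(b)$.
\par\smallskip\noindent
Identify an open regular neighborhood $T\subset S$ of $a\cup b$ with $\R^2/\Z^2$ minus a point, so that $a$ and $b$ become the coordinate circles. A non-zero constant vector field $v$ gives a map $\theta(v):T\to\C^*$. Its homotopy class does not depend on $v$, since $\R^2\setminus\{0\}$ is connected. The induced homomorphism $H_1(T;\Z)=\Z^2\to\Z$ sends the class of every straight circle in $T$ to its winding number. A straight circle with direction $(k,l)$ which misses the puncture proves Claim~2.

\smallskip
By Claim~1, $w(a)$ and $w(b)$ are not both zero. Let $d$ be their greatest common divisor, and apply Claim~2 with $k=-w(b)/d$ and $l=w(a)/d$. The resulting circle $L$ has $w(L)=0$ and $\int_L\theta=\delta(a,b)/d\ne0$.
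\end{proof}

\begin{thebibliography}{AGV}

\bibitem[AC]{AC} N.~A'Campo, \emph{La fonction z\^eta d'une monodromie}, Comment. Math. Helv. \textbf{50} (1975), 233--248.

\bibitem[AGV]{AGV} V.~I. Arnold, S.~M. Gusein-Zade and A.~N. Varchenko, \emph{Singularities of differentiable maps, Vol.~II}, Birkh\"auser, 1988.

\bibitem[CR]{CR} C.-H. Cho and J.~Ryu, \emph{A symplectic approach to the Monodromy conjecture for irreducible curve singularities}, arXiv:2612.08548.

\bibitem[DM]{DM} P.~Deligne and G.~D. Mostow, \emph{Monodromy of hypergeometric functions and non-lattice integral monodromy}, Publ. Math. IH\'ES \textbf{63} (1986), 5--89.

\bibitem[DL]{DL} J.~Denef and F.~Loeser, \emph{Caract\'eristiques d'Euler--Poincar\'e, fonctions z\^eta locales et modifications analytiques}, J. Amer. Math. Soc. \textbf{5} (1992), 705--720.

\bibitem[FP]{FP} J.~Fern\'andez de Bobadilla and T.~Pe{\l}ka, \emph{Symplectic monodromy at radius zero and equimultiplicity of $\mu$-constant families}, Ann. of Math. \textbf{200} (2024), 153--299.

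\bibitem[Fl1]{Fl1} A.~Floer, \emph{Morse theory for Lagrangian intersections}, J. Differential Geom. \textbf{28} (1988), 513--547.

\bibitem[Fl2]{Fl2} A.~Floer, \emph{Witten's complex and infinite-dimensional Morse theory}, J. Differential Geom. \textbf{30} (1989), 207--221.

\bibitem[GKZ]{GKZ} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Generalized Euler integrals and $A$-hypergeometric functions}, Adv. Math. \textbf{84} (1990), 255--271.

\bibitem[HJ]{HJ} S.~Humphries and D.~Johnson, \emph{A generalization of winding number functions on surfaces}, Proc. London Math. Soc. \textbf{58} (1989), 366--386.

\bibitem[Ko]{Ko} A.~G. Kouchnirenko, \emph{Poly\`edres de Newton et nombres de Milnor}, Invent. Math. \textbf{32} (1976), 1--31.

\bibitem[LPS]{LPS} M.~Larson, S.~Payne and A.~Stapledon, \emph{The local motivic monodromy conjecture for simplicial nondegenerate singularities}, arXiv:2209.03553.

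\bibitem[LV]{LV} A.~Lemahieu and L.~Van Proeyen, \emph{Monodromy conjecture for nondegenerate surface singularities}, Trans. Amer. Math. Soc. \textbf{363} (2011), 4801--4829.

\bibitem[Lo1]{Lo1} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques et polyn\^omes de Bernstein}, Amer. J. Math. \textbf{110} (1988), 1--21.

\bibitem[Lo2]{Lo2} F.~Loeser, \emph{Fonctions d'Igusa $p$-adiques, polyn\^omes de Bernstein, et poly\`edres de Newton}, J. Reine Angew. Math. \textbf{412} (1990), 75--96.

\bibitem[Ma]{Ma} B.~Malgrange, \emph{Int\'egrales asymptotiques et monodromie}, Ann. Sci. \'Ecole Norm. Sup. \textbf{7} (1974), 405--430.

\bibitem[Sa]{Sa} M.~Saito, \emph{Exponents and Newton polyhedra of isolated hypersurface singularities}, Math. Ann. \textbf{281} (1988), 411--417.

\bibitem[VK]{VK} A.~N. Varchenko and A.~G. Khovanskii, \emph{Asymptotics of integrals over vanishing cycles and the Newton polyhedron}, Soviet Math. Dokl. \textbf{32} (1985), 122--127.

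\bibitem[Ve]{Ve} W.~Veys, \emph{Determination of the poles of the topological zeta function for curves}, Manuscripta Math. \textbf{87} (1995), 435--448.

\end{thebibliography}

\end{document}
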